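\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\title{Barotropic wormholes with an arbitrary conformal motion:
the general solution and its junction to vacuum without a thin shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Highlights}\\
All static spherical wormholes with $p_r=\omega\rho$ and a conformal
motion are found.\\
Every exotic barotropic equation of state yields conformally symmetric
interiors that join the vacuum on both sides without a thin shell.\\
At least one mouth of such a wormhole has $2M<R<6M$, and both constants
are sharp.

\begin{abstract}\noindent
Kuhfittig combined the equation of state $p_r=\omega\rho$ with a static
radial conformal motion to obtain one wormhole, up to scale, for each
$\omega<-1$. This paper places no restriction on the conformal motion.
The general solution is a three-parameter family, given in closed form,
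which exists precisely when $\omega<-1$ or $\omega>0$. No conformally
symmetric static spherical wormhole has two asymptotically flat ends.
However, for every smooth equation of state $\rho=E(p_r)$ with $E(0)=0$
that violates the null energy condition under tension, there are
conformally symmetric interiors that join two Schwarzschild regions
without a thin shell. At least one mouth then has radius $R$ and mass
$M$ with $2M<R<6M$, and this bound is sharp. For the linear equation of
state the junction is governed by a single threshold. The
mirror-symmetric wormhole at this threshold is the only mirror-symmetric
one, up to scale, whose stress-energy tensor is continuous everywhere.
\end{abstract}

\section{Introduction}

A traversable wormhole is a passage between two regions of spacetime
that can be crossed in either direction. In the model of Morris and
Thorne \cite{MT}, each side has the line element
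\begin{equation}\label{MT}
 ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2,
\end{equation}
where $d\Omega^2$ is the metric of the unit sphere. Horizons are excluded
by keeping the \emph{redshift function} $\Phi$ finite. The \emph{shape
function} $b$ equals $r$ at the \emph{throat} $r=r_0$, where it obeys the
\emph{flare-out condition} $db/dr<1$. The source has energy density
$\rho$, radial pressure $p_r$ and lateral pressure $p_t$, and it must
violate the null energy condition at the throat. We set $c=G=1$.

The field equations leave two of these five functions free. Kuhfittig
\cite{K15} fixed them by imposing $p_r=\omega\rho$ and a \emph{conformal
motion}, that is, a vector field $\xi$ with
\begin{equation}\label{Lie}
 \mathcal L_\xi g=\psi g,\qquad \psi\not\equiv0.
\end{equation}
He took $\xi$ to be static and radial. The resulting wormhole has to be
cut off and joined to a Schwarzschild exterior, and at a general cutoff
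the junction carries a thin shell, a second source that the equation of
state does not describe.

Here $\xi$ and $\psi$ may depend on all four coordinates. We obtain the
general solution, show that a cutoff cannot be avoided if both ends are
to be asymptotically flat, and determine when the cutoff needs no shell.
The existence of such junctions, and a sharp bound on their radius, are
established well beyond the linear equation of state.

\section{Earlier strategies}

The usual way to build a phantom wormhole, one with $\omega<-1$, is to
prescribe one further function of $r$ \cite{Sushkov,Lobo}. Asymptotically
flat examples are obtained in this way in Ref.~\cite{LPR}. If no equation
of state is imposed, a Schwarzschild exterior can be attached smoothly by
means of cutoff functions, as in the recent Ref.~\cite{ASA}.

Conformal symmetry replaces such choices by a geometric condition, an
idea taken from stellar models \cite{HP}. The solution of
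Ref.~\cite{K15} is
\begin{equation}\label{static}
 e^{2\Phi}=Cr^2,\qquad
 1-\frac br=\frac{\omega+1}{\omega+3}
 \left[1-\left(\frac{r_0}{r}\right)^{(\omega+3)/\omega}\right].
\end{equation}
It also appears in the earlier paper of B\"ohmer, Harko and Lobo
\cite{BHL}, which is the closest work to ours. These authors allowed
$\xi$ to depend on $t$ but kept $\psi=\psi(r)$. For nonstatic $\xi$ they
solved the equation of state only at $\omega=-3$, and they left
time-dependent $\psi$ for future study. Later work with the static
symmetry added a thin shell to Eq.~(\ref{static}) \cite{Bhar} or changed
the matter \cite{Kchap,Klat}. For that symmetry, Kuhfittig \cite{Knec}
noted that the surface stresses vanish if the cutoff lies where
$b/r=2/3$. The same compactness, $M/R=1/3$, occurs for conformally
symmetric stars \cite{HP}.

We need a coordinate that is regular across the throat. Let $l$ be the
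proper radial distance, and put $dx=dl/r$ and $f=e^\Phi/r$. Then
\begin{equation}\label{metric}
 ds^2=r(x)^2\left[-f(x)^2dt^2+dx^2+d\Omega^2\right],
\end{equation}
with $r$ and $f$ smooth and positive in the matter. We place the throat
at $x=0$ and scale $t$ so that $f(0)=1$. A prime will always mean $d/dx$.
Define
\[
 u=\frac{r'}{r}=\frac{dr}{dl},\qquad H=\frac{f'}{f},\qquad H_0=H(0).
\]
Thus $1-b/r=u^2$ and $\Phi'=u+H$, and the throat conditions are $u(0)=0$
and $u'(0)>0$. The Einstein equations \cite{MT} become
\begin{align}
 8\pi r^2\rho&=1-u^2-2u',\label{rho}\\
 P\equiv8\pi r^2p_r&=3u^2+2Hu-1,\label{pr}\\
 8\pi r^2p_t&=u^2+2Hu+2u'+f''/f.\label{pt}
\end{align}
The reflection $x\to-x$ reverses $u$ and $H$, so statements proved for
$x>0$ carry over to $x<0$ with $H_0$ replaced by $-H_0$.

\section{Conformal Killing vectors}

The conformal motions of static spherical spacetimes have been classified
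\cite{MMT,TKC}, and the resulting relation between the metric functions
has been used for stars \cite{MMM,Ivanov}. We include a short derivation
of the form we need.

The metric (\ref{metric}) has the same conformal Killing vectors as the
product $\hat g=h+d\Omega^2$, where $h=-f^2dt^2+dx^2$ has Gaussian
curvature $-Q$, with $Q=f''/f$. Suppose that $Q$ is not constant, and
choose an interval of $x$ on which $Q'\ne0$ and $Q\neq1$. Acting on
two-forms, the Weyl tensor of $\hat g$ has, up to an overall sign, the
eigenvalue $(1-Q)/3$ on the span of the area forms of the two factors and
$-(1-Q)/6$ on the four mixed forms. The only decomposable forms in the
first eigenspace are multiples of one area form or the other, and one
factor is timelike while the other is spacelike. Every conformal flow
therefore preserves the tangent planes of each factor.

It follows that $\xi=\xi_1+\xi_2$, with $\xi_1$ a field on the $(t,x)$
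plane and $\xi_2$ a field on the sphere. In
$\mathcal L_\xi\hat g=\sigma\hat g$, the function $\sigma$ then depends
only on $(t,x)$ and also only on the angles, so it is constant. Since
$\sigma$ is the divergence of $\xi_2$, integration over the sphere gives
$\sigma=0$. Hence $\xi_2$ is a rotation and $\xi_1$ is a Killing vector
of $h$. The latter preserves $Q$, so $\xi^x=0$, and Killing's equations
make $\xi^t$ constant. A conformal Killing vector on a connected
spacetime is determined by its values on any open set \cite{Geroch}.
Thus $\xi$ is everywhere a time translation plus a rotation, and
$\psi\equiv0$.

A conformal motion therefore requires
\begin{equation}\label{kappa}
 f''=\kappa f,\qquad\text{that is,}\qquad H'=\kappa-H^2,
\end{equation}
for some constant $\kappa$. Conversely, Eq.~(\ref{kappa}) implies that
\begin{equation}\label{D}
 D\equiv f^2H'=\kappa f^2-f'^2=\kappa-H_0^2
\end{equation}
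is constant. If $T(t)$ is a nonconstant solution of $\ddot T+DT=0$, then
\begin{equation}\label{xi}
 \xi=\dot T\,\partial_x-HT\,\partial_t
\end{equation}
satisfies $\mathcal L_\xi h=0$, and so Eq.~(\ref{Lie}) holds with
$\psi=2u\dot T$. The symmetry of Ref.~\cite{K15} is the single point
$\kappa=H_0=0$ of the $(\kappa,H_0)$ plane. That of Ref.~\cite{BHL} is
the parabola $D=0$, on which $H$ is constant. Everywhere else this
$\psi$ depends on time.

Now suppose that the side $x>0$ is asymptotically flat, meaning that
$b/r\to0$ and $\Phi$ has a finite limit as $r\to\infty$. Then $u\to1$, so
$x\to\infty$ and $x^{-1}\ln r\to1$. Hence $x^{-1}\ln f\to-1$. The only
positive solution of Eq.~(\ref{kappa}) with this behavior and $f(0)=1$
is $f=e^{-x}$. Flatness on the other side would require $f=e^{x}$. We
conclude:

\begin{result}
Whatever its matter content, a smooth static spherical wormhole with a
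conformal motion has at most one asymptotically flat end.
\end{result}

The asymptotically flat examples of Ref.~\cite{BHL} have $H\equiv-1$.
Their smooth continuations are thus not flat on the far side. Doubling
them by reflection instead makes $H$ jump, which puts a thin shell at the
throat.

\section{Wormhole structure}

We now impose $p_r=\omega\rho$. Since $P(0)=-1$, we have $\omega\ne0$
and may set
\[
 \gamma=\frac1\omega,\qquad\alpha=\frac{1+\gamma}{2},\qquad
 \beta=\frac{1+3\gamma}{2}.
\]
Eqs.~(\ref{rho}) and (\ref{pr}) give
\begin{equation}\label{ric}
 u'=V(u,H)\equiv\alpha-\beta u^2-\gamma Hu=\tfrac12(1-u^2-\gamma P).
\end{equation}
The flare-out condition is $\alpha>0$, that is, $\omega<-1$ or
$\omega>0$, which we assume from now on. The second range has negative
density at the throat, as in Casimir wormholes \cite{Garattini}. Because
$u'=\alpha>0$ wherever $u=0$, the function $u$ has the sign of $x$. So the
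throat is unique, and $b<r$ away from it.

If $\omega=-3$, then $\beta=0$ and Eq.~(\ref{ric}) is linear:
\begin{equation}\label{three}
 u=\tfrac13f^{1/3}\int_0^xf^{-1/3}dx,\qquad r=r_0\exp\int_0^xu\,dx.
\end{equation}
Otherwise the usual Riccati substitution, $r=r_0\,y^{1/\beta}$, yields
\begin{equation}\label{lin}
 y''+\gamma Hy'=\alpha\beta y,\qquad y(0)=1,\quad y'(0)=0.
\end{equation}
For $D=0$ the coefficients are constant. For $\kappa=0$ and $H_0\ne0$ we
have $f=1+H_0x$, and $y$ is a combination of $f^\nu I_\nu(\lambda f)$ and
$f^\nu K_\nu(\lambda f)$, where $\nu=(1-\gamma)/2$ and
$\lambda^2=\alpha\beta/H_0^2$.

In the remaining case, $\kappa D\ne0$, put
$z=\frac12(1-f'/\sqrt{-D})$, which is complex if $D>0$. By Eq.~(\ref{D}),
\[
 z(1-z)=\frac{\kappa f^2}{4D}\ne0,\qquad z'^2=-\kappa z(1-z),\qquad
 z''=Hz'=-\frac\kappa2(1-2z).
\]
So Eq.~(\ref{lin}) becomes the hypergeometric equation
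\begin{equation}\label{hyp}
 z(1-z)\frac{d^2y}{dz^2}+\alpha(1-2z)\frac{dy}{dz}-a_1a_2\,y=0,
\end{equation}
with parameters $(a_1,a_2;\alpha)$, where $a_1+a_2=\gamma$ and
$a_1a_2=-\alpha\beta/\kappa$. The wormhole is mirror symmetric exactly
when $H_0=0$. In that case $f=\cosh\sqrt\kappa\,x$ and
$(1-2z)^2=1-f^2$, and the solution that is even in $1-2z$ gives
\begin{equation}\label{sym}
 r=r_0\left[{}_2F_1\!\left(\tfrac12a_1,\tfrac12a_2;\tfrac12;
 1-f^2\right)\right]^{1/\beta}.
\end{equation}
In every case $e^\Phi=rf$ and $b=r(1-u^2)$, while $p_t$ follows from
Eq.~(\ref{pt}). This proves:

\begin{result}
Static spherical wormholes with $p_r=\omega\rho$ and a conformal motion
exist if and only if $\omega<-1$ or $\omega>0$. For each such $\omega$
they are labeled by $r_0>0$ and arbitrary real $\kappa$ and $H_0$. They
are given by Eqs.~(\ref{kappa}) and (\ref{three})--(\ref{sym}) on the
interval about $x=0$ where $f>0$ and $r$ is finite.
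\end{result}

Some solutions with $D\ne0$ are elementary. For $\omega\ne1,-3$, the
choice $u=nH$ solves Eq.~(\ref{ric}) if $n\kappa=\alpha$ and
$\beta n+\gamma=1$, that is, if
\[
 n=\frac{2(\omega-1)}{\omega+3},\qquad
 \kappa=\frac{(\omega+1)(\omega+3)}{4\omega(\omega-1)},\qquad H_0=0.
\]
Then $r=r_0f^n$ and $H^2=\kappa(1-f^{-2})$, so that
\begin{equation}\label{elem}
 e^{2\Phi}=Cr^{\frac{3\omega+1}{\omega-1}},\qquad
 1-\frac br=\frac{\omega^2-1}{\omega(\omega+3)}
 \left[1-\left(\frac{r_0}{r}\right)^{\frac{\omega+3}{\omega-1}}\right].
\end{equation}

The one flat end allowed by Result 1 can also be settled. With
$H\equiv-1$, Eq.~(\ref{ric}) reads $u'=(1-u)(\alpha+\beta u)$, where
$\alpha+\beta=1+2\gamma$. For $-2<\omega<-1$ we get
$u<-\alpha/\beta<1$, and for $\omega=-2$ we get
$\Phi'=-1/(1+\alpha x)$. Neither end is flat. For all other $\omega$,
$1-u$ decays like $e^{-(1+2\gamma)x}$, so the end is flat and $b$ behaves
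like $r^{-2/\omega}$. Its mass is infinite for $\omega<-2$ and zero for
$\omega>0$. A finite nonzero mass thus calls for a vacuum exterior.

\section{Junction to the vacuum without a shell}

A Schwarzschild region of mass $M$ has $u^2=1-2M/r$ and $P=0$. For $u>0$
the latter equation says that
\begin{equation}\label{S}
 H=S(u)\equiv\frac{1-3u^2}{2u}=\frac1u\left(\frac{3M}{r}-1\right).
\end{equation}
The function $S$ is strictly decreasing, and $P<0$ is equivalent to
$H<S(u)$.

Cut the matter off at $x=x_1>0$, where $r=R$ and $u=u_1>0$. There is no
shell exactly when the first and second fundamental forms agree
\cite{Israel}, which means that $r$, $f$, $u$ and $H$ are continuous.
The first three conditions fix the inner radius and time scale of the
exterior and give
\begin{equation}\label{mass}
 M=\tfrac12R(1-u_1^2).
\end{equation}
The fourth is $P(x_1)=0$.

As for a star, we end the matter at the first zero of $p_r$. Accordingly,
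a \emph{shell-free wormhole} will mean a conformally symmetric interior
with $p_r<0$, joined on each side to a Schwarzschild exterior $r\ge R$ at
a sphere, the \emph{mouth}, where $p_r=0$. For phantom matter, $p_r<0$
just says that the density is positive. As in Ref.~\cite{K15}, the
symmetry is required only in the matter.

Such a spacetime has two asymptotically flat ends, and its metric has
Lipschitz first derivatives. It is geodesically complete. Indeed, the
slices $t=\text{const}$ are complete and $\Phi$ is bounded, so the
conserved energy bounds both the time and the space components of the
tangent to any geodesic.

We shall need the slope of $P$ at a mouth. Eqs.~(\ref{pr}) and
(\ref{kappa}) give $P'=(6u+2H)u'+2u(\kappa-H^2)$. Inserting $H=S(u)$ and
Eq.~(\ref{rho}), we find
\begin{equation}\label{slope}
 P'(x_1)=2u_1(\kappa+2-3u_1^2)-\frac{1+3u_1^2}{2u_1}\,8\pi R^2\rho(x_1).
\end{equation}
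At a first zero $P'\ge0$. So if $\rho(x_1)\ge0$, then
\begin{equation}\label{ineq}
 \kappa\ \ge\ 3u_1^2-2=1-\frac{6M}{R}.
\end{equation}

Turning to existence, consider any equation of state $\rho=E(p_r)$ with
$E$ smooth and
\begin{equation}\label{exotic}
 E(0)=0,\qquad E(p)+p<0\quad\text{for }p<0.
\end{equation}
This includes $p_r=\omega\rho$ in both ranges of $\omega$. Adding
Eqs.~(\ref{rho}) and (\ref{pr}) gives
\begin{equation}\label{gen}
 r'=ru,\qquad u'=u(u+H)-4\pi r^2\left[E(p_r)+p_r\right].
\end{equation}
With $p_r$ taken from Eq.~(\ref{pr}), this is a smooth system, and it has
a unique solution with $r(0)=r_0$ and $u(0)=0$. As long as $P<0$, we have
$u'>u(u+H)$. In particular the throat flares out, and $u>0$ for $x>0$.

Let $\kappa>H_0^2$ or $\kappa=H_0=0$. Then $H=k\tanh(kx+\delta)$ with
$k=\sqrt\kappa$, so $H$ is bounded and is nonnegative for large $x$.
Suppose that $P$ never vanishes for $x>0$. Then $3u^2-2ku<1$, so $u$ is
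bounded, $\ln r$ grows at most linearly, and the solution exists for all
$x>0$. But once $H\ge0$ we have $u'>u^2$, which drives $u$ to infinity at
finite $x$. This contradiction shows that $P$ has a first zero. By
reflection it also has one for $x<0$.

Next let $H_0=0$ and $\kappa\ge0$. Then $H\ge0$, so $u^2\le1/3$ in the
matter, and $u_1^2=1/3$ when $\kappa=0$. By Eq.~(\ref{slope}) the zero of
$P$ is simple, so $u_1$ depends continuously on $\kappa$.

We claim that $u_1\to0$ as $\kappa\to\infty$. If instead
$u_1\ge\epsilon>0$ along a sequence, then $k\tanh kx_1\le S(\epsilon)$
forces $x_1\to0$. On $[0,x_1]$ we have $u^2\le1/3$,
$r_0\le r\le r_0e^{x_1}$ and $-1/(8\pi r_0^2)\le p_r\le0$. By
Eq.~(\ref{rho}), $u'$ is then bounded independently of $\kappa$, so
$u_1\to0$, a contradiction. Together with Eq.~(\ref{mass}), this gives:

\begin{result}
For every equation of state satisfying Eq.~(\ref{exotic}) and every
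$r_0>0$, each pair with $\kappa>H_0^2$ or $\kappa=H_0=0$ yields a
shell-free wormhole. Among the mirror-symmetric ones, $R/M$ takes every
value in $(2,3]$.
\end{result}

For example, the solution (\ref{static}) is shell-free for exactly one
cutoff,
\[
 R=3M=r_0\left[\frac{3(\omega+1)}{2\omega}\right]^{\omega/(\omega+3)},
\]
in agreement with Ref.~\cite{Knec}. For the solution (\ref{elem}),
$P=4\omega u^2/(\omega-1)-1$. So for $|\omega|>1$, $\omega\ne-3$, it is
shell-free with
\[
 R=r_0\left[\frac{4(\omega+1)}{3\omega+1}\right]^{\frac{\omega-1}{\omega+3}},
 \qquad \frac RM=\frac{8\omega}{3\omega+1}.
\]
When $-3<\omega<-1$, this example has $\kappa<0$ and $R>3M$, outside the
range of Result 3.

There is nevertheless a limit to $R/M$. Take any shell-free wormhole with
$\rho\ge0$ at both mouths, assuming no equation of state. If $H\ge0$ at
the right mouth or $H\le0$ at the left one, Eq.~(\ref{S}) shows that this
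mouth has $2M<R\le3M$. Otherwise $H$ passes from positive to negative
values as $x$ increases. Since $H'=\kappa$ at a zero of $H$, and
$\kappa=0$ would make $H$ vanish identically, this requires $\kappa<0$.
Inequality (\ref{ineq}) then gives $M>0$ and $R<6M$ at both mouths. Hence:

\begin{result}
If a shell-free wormhole has $\rho\ge0$ at its mouths, in particular if
$\rho$ vanishes with $p_r$, then at least one mouth satisfies
\[
 2M<R<6M.
\]
In the mirror-symmetric case both do.
\end{result}

Such a mouth has positive mass and lies inside the innermost stable
circular orbit of its exterior. Result 3 shows that the constant 2 cannot
be improved. The constant 6 is treated next.

\section{The threshold for the linear equation of state}

We return to $p_r=\omega\rho$, for which Eqs.~(\ref{kappa}) and
(\ref{ric}) form a planar system in $(u,H)$. Say that $(\kappa,H_0)$
\emph{closes} if $P$ has a zero at some $x>0$, and let $x_1$ be the
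first. A shell-free wormhole results exactly when $(\kappa,H_0)$ and
$(\kappa,-H_0)$ both close. We begin with three facts.

(a) \emph{If $\kappa\le H_0^2$ and the pair closes, then $u_1<1$.}
By Eq.~(\ref{D}), $H^2\ge\kappa$ everywhere. With Inequality
(\ref{ineq}), this gives
\[
 0\le S(u_1)^2-\kappa\le S(u_1)^2-(3u_1^2-2)
 =\frac{(1-u_1^2)(1+3u_1^2)}{4u_1^2}.
\]
So $u_1\le1$. Equality would force $\kappa=1$ and $(u,H)=(1,-1)$ at
$x_1$. That point is an equilibrium of the system and cannot be reached
at finite $x$.

(b) \emph{If a pair closes with $u_1<1$, then $u'>0$ on $[0,x_1]$.}
Differentiating Eq.~(\ref{ric}) gives
\[
 (\mu u')'=-\gamma\mu uH',\qquad
 \mu=\exp\int_0^x(2\beta u+\gamma H)\,dx.
\]
By Eq.~(\ref{D}) the right side does not change sign, so $\mu u'$ is
monotonic. It is positive at both ends, since $u'(0)=\alpha$ and
$u'(x_1)=\frac12(1-u_1^2)$, and hence positive throughout.

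(c) \emph{If $(\kappa,H_0)$ closes with $u_1<1$, then any other pair with
$\tilde\kappa\ge\kappa$ and $\tilde H_0\ge H_0$ closes with
$\tilde u_1<u_1$.}
By (b), the first trajectory is a graph $H=\eta(u)$, and
$\eta(u_1)=S(u_1)$. Consider the region
\[
 0\le u\le u_1,\qquad \eta(u)\le H\le S(u),
\]
where $S(0)=+\infty$. On the lower boundary $V>0$ by (b), and on the
upper boundary $V=\frac12(1-u^2)>0$. Since $V$ is affine in $H$, it has a
positive lower bound on the whole region.

The second trajectory starts in this region. While it stays there, it is
a graph $\tilde\eta(u)$, and
$\tilde\eta\le\max(\tilde H_0,\sqrt{|\tilde\kappa|})$ by
Eq.~(\ref{kappa}). It therefore cannot blow up, and it leaves the region
at finite $x$. Each graph obeys $dH/du=(\kappa-H^2)/V$ with its own value
of $\kappa$. So $\Delta=\tilde\eta-\eta$ satisfies
\[
 \frac{d\Delta}{du}=A(u)\,\Delta+
 \frac{\tilde\kappa-\kappa}{V(u,\tilde\eta)},\qquad
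 \Delta(0)=\tilde H_0-H_0,
\]
with $A$ continuous. Hence $\Delta>0$ for $u>0$. The trajectory can thus
leave only through the upper boundary, and it does so before $u=u_1$,
where the two boundaries meet. This proves (c).

Now let $J(H_0)$ be the set of $\kappa$ for which $(\kappa,H_0)$ closes.
It contains every $\kappa>H_0^2$ by Result 3. By (a) and (c), it is
therefore a half-line, and $J(-|H_0|)\subset J(|H_0|)$. So the two-sided
problem is governed by
\[
 \kappa_*(\omega,|H_0|)=\inf J(-|H_0|).
\]
If $\kappa\le H_0^2$, the trajectory starting at $-|H_0|$ has
$H\le-|H_0|$, so closing requires $S(u_1)\le-|H_0|$. Then $u_1^2\ge1/3$,
and Inequality (\ref{ineq}) gives $\kappa\ge-1$. If $|H_0|\ge1$, we would
even have $u_1\ge1$, contrary to (a). In that case $J(-|H_0|)$ consists
exactly of the values $\kappa>H_0^2$.

For $H_0=0$ we can say more. Here $u_1<1$ on all of $J$, by (a) for
$\kappa\le0$ and by $H\ge0$ for $\kappa\ge0$. So (c) makes $u_1$ strictly
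decreasing in $\kappa$. Eqs.~(\ref{pt}) and (\ref{slope}) give
\begin{equation}\label{edge}
 \frac{P'(x_1)}{2u_1}=8\pi R^2p_t(x_1)=\kappa+2-3u_1^2.
\end{equation}
This quantity is nonnegative and strictly increasing on $J$. For
$\kappa>\kappa_*$ the zero of $P$ is therefore simple, and $u_1$ is
continuous in $\kappa$. The zero is also simple at $\kappa=0$, so it
persists for nearby $\kappa$, and $\kappa_*<0$.

To see that $\kappa_*$ belongs to $J$, let $\kappa_j=-k_j^2$ decrease to
$\kappa_*$. Then $u_1(\kappa_j)$ increases to a limit $\bar u$, with
$\bar u^2<2/3$ by Inequality (\ref{ineq}). Since $H=-k_j\tan k_jx$,
\[
 x_1(\kappa_j)=\frac1{k_j}\arctan\frac{-S(u_1(\kappa_j))}{k_j}
\]
converges to some $\bar x$. Up to their first zeros, all these
trajectories lie in the compact set $0\le u\le\bar u$,
$S(\bar u)\le H\le0$. By continuous dependence, the solution for
$\kappa_*$ exists on $[0,\bar x]$ and has $u(\bar x)=\bar u$ and
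$P(\bar x)=0$. So it closes, with $x_1\le\bar x$.

Because $H$ decreases with $x$ and $S$ decreases with $u$, it follows
that $u_1(\kappa_*)\le\bar u$. The reverse inequality is given by (c).
Thus $u_1$ is continuous at $\kappa_*$ as well.

The zero at $\kappa_*$ cannot be simple, for it would then persist below
$\kappa_*$. So Eq.~(\ref{edge}) vanishes there, which means that
$p_t(x_1)=0$ and $\kappa_*=1-6M/R$. All of $\rho$, $p_r$ and $p_t$ are
then continuous at the mouths. By Eqs.~(\ref{rho}) and (\ref{pt}), so are
$r''$ and $f''$. Also $H(x_1)<0$, so $R>3M$ and $\kappa_*>-1$.

Finally, let $\omega<-1$ and write $\kappa_*=-k^2$. Then $\gamma<0$,
$\beta>-1$ and $H\le0$, so Eq.~(\ref{ric}) gives $u'\le\alpha+u^2$. Since
$u_1^2>1/3$ and $\alpha<1$, while $f=\cos kx$ stays positive,
\[
 \frac{\pi}{2k}>x_1>\int_0^{1/\sqrt3}\frac{du}{\alpha+u^2}
 =\frac1{\sqrt\alpha}\arctan\frac1{\sqrt{3\alpha}}
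 >\frac{\pi}{6\sqrt\alpha}.
\]
Hence $|\kappa_*|<9\alpha$, and $\alpha\to0$ as $\omega\to-1$. We have
proved the following.

\begin{result}
Let $p_r=\omega\rho$ with $\omega<-1$ or $\omega>0$.

\noindent\textup{(i)} There is a threshold
$\kappa_*(\omega,|H_0|)\in[-1,H_0^2]$ such that the solution
$(r_0,\kappa,H_0)$ gives a shell-free wormhole if $\kappa>\kappa_*$ and
does not if $\kappa<\kappa_*$. For $|H_0|\ge1$ the exact condition is
$\kappa>H_0^2$.

\noindent\textup{(ii)} For $H_0=0$ the exact condition is
$\kappa\ge\kappa_*$, where $-1<\kappa_*<0$. Up to scale, there is exactly
one mirror-symmetric shell-free wormhole for each ratio in the range
\[
 2<\frac RM\le\frac{6}{1-\kappa_*},
\]
and there are no others.

\noindent\textup{(iii)} Among these, only the one with $\kappa=\kappa_*$
has a continuous stress-energy tensor. Its metric is of class $C^2$ and
has $3M<R<6M$. For $\omega<-1$ it satisfies
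\[
 \frac RM>\frac{6}{1+9(\omega+1)/(2\omega)}\longrightarrow6
 \quad\text{as }\omega\to-1.
\]
The constant 6 in Result 4 is therefore sharp.
\end{result}

\section{Conclusion}

The wormhole of Ref.~\cite{K15} is one point in a plane of conformally
symmetric solutions with $p_r=\omega\rho$, and the whole plane has now
been solved for every admissible $\omega$. None of these solutions is
asymptotically flat at both ends. Those above a threshold reach zero
radial pressure on both sides of the throat, however, and so give
complete, asymptotically flat wormholes of finite mass with no thin
shell. Shell-free wormholes also exist for every equation of state
satisfying Eq.~(\ref{exotic}), and they obey the sharp bound $2M<R<6M$ at
one mouth at least. For each $\omega$, continuity of the stress-energy
tensor selects a single mirror-symmetric wormhole up to scale.

We have not found a closed formula for $\kappa_*$ when $|H_0|<1$, nor
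decided the borderline case $\kappa=\kappa_*$ when $0<|H_0|<1$. Stability
is not addressed, since it would require a dynamical law for the lateral
pressure.

\end{document}
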